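\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{deff}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title[Viscosity and weak solutions for vector fields]{Viscosity and weak solutions of the $p$-Laplace equation for arbitrary vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
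We prove that viscosity and weak solutions of the $p$-Laplace equation associated with a family of smooth vector fields coincide for $p>3/2$. No group structure, rank condition or linear independence is assumed. For $p\ge2$ we allow a continuous source and a drift, so that parabolic and kinetic equations are included, and the result extends to monotone operators with $p$-growth. The proof lifts the vector fields to a space of jets, where they have approximate symmetries of arbitrarily high order. For $p<3/2$ we show that the equivalence fails for vector fields of class $C^2$.
\end{abstract}

\maketitle

\section{Introduction}

An elliptic equation in divergence form has two natural kinds of generalized solutions. Weak solutions are defined by integration by parts and come from variational problems. Viscosity solutions are defined by pointwise tests and come from games and monotone schemes. For linear equations, possibly degenerate, the two notions agree by a theorem of Ishii \cite{Is}. For the Euclidean $p$-Laplacian their equivalence was proved by Juutinen, Lindqvist and Manfredi \cite{JLM}. Julin and Juutinen \cite{JJ} later gave a direct proof by inf-convolution; see also \cite{MO}. Bieske extended the theorem to the Heisenberg group \cite{B1} and to Carnot groups \cite{B2}, and a nonlocal version in the Heisenberg group appears in \cite{MT}.

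For general H\"ormander vector fields, Capogna, Giovannardi, Pinamonti and Verzellesi \cite[Section 4]{CGPV} showed that continuous weak solutions of the $p$-Poisson equation are viscosity solutions when $p\ge4$. The difficult implication is the opposite one, because a viscosity solution has no derivatives to begin with. In this paper we prove that implication for arbitrary smooth vector fields.

Let $X_0,X_1,\dots,X_m$ be smooth vector fields in an open set $\Om\subseteq\R^n$. We write
\[
Xu=(X_1u,\dots,X_mu),\qquad b_i=\diver X_i,\qquad \diver_Xa=\sum_{i=1}^m(X_ia_i+b_ia_i),
\]
and consider the equation
\begin{equation}\label{eq}
\mathcal Lu:=X_0u-\diver_X\A(Xu)=f\qquad\text{in }\Om .
\end{equation}
We work in one of two settings, which we call regular and singular.

\smallskip\noindent
\textbf{(R)} The source $f$ is continuous and $\A\in C^1(\R^m,\R^m)$. There are $p>1$, $\alpha\in(0,1]$ and $C,q>0$ such that
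\begin{gather}
\A(\xi)\cdot\xi\ge C^{-1}|\xi|^p-C,\qquad |\A(\xi)|\le C(1+|\xi|^{p-1}),\label{growth}\\
(\A(\xi)-\A(\eta))\cdot(\xi-\eta)>0\quad\text{for }\xi\ne\eta,\label{mono}\\
|D\A(\xi)-D\A(\eta)|\le C(1+|\xi|+|\eta|)^q|\xi-\eta|^\alpha.\label{holder}
\end{gather}

\noindent
\textbf{(S)} $\A(\xi)=|\xi|^{p-2}\xi$ with $3/2<p\le2$, $X_0=0$ and $f=0$. As in \cite{JLM}, test functions are used only at points where their horizontal gradient does not vanish.

\smallskip
Setting (R) contains the $p$-Laplacian and the orthotropic operator $\A_i(\xi)=|\xi_i|^{p-2}\xi_i$ for $p\ge2$. It also contains $\A(\xi)=(1+|\xi|^2)^{(p-2)/2}\xi$ for every $p>1$. The drift may be $\partial_t$, or a transport field as in kinetic equations. We set $v_*(x)=\lim_{r\to0}\essinf_{B_r(x)}v$. Our main result is the following.

\begin{thm}\label{main}
Let $X_0,\dots,X_m$ be smooth vector fields, assume \textup{(R)} or \textup{(S)}, and let $v$ be locally bounded in $\Om$.
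\begin{enumerate}
\item If $v$ is a viscosity supersolution of \eqref{eq}, then $Xv\in L^p_{loc}(\Om,\R^m)$ and $v$ is a weak supersolution.
\item If $v$ is a weak supersolution and $v=v_*$, then $v$ is a viscosity supersolution.
\item If $X_1,\dots,X_m$ satisfy H\"ormander's condition and $v$ is a viscosity supersolution, then $v=v_*$ at every point.
\end{enumerate}
In particular, a continuous function is a viscosity solution of \eqref{eq} if and only if it is a weak solution.
\end{thm}

As a consequence we obtain comparison principles, and hence uniqueness, for viscosity solutions.

\begin{thm}\label{comp}
Assume \textup{(R)} or \textup{(S)}, and let $\Om$ be bounded. Let $u$ and $v$ be a locally bounded viscosity subsolution and supersolution of \eqref{eq}. Then $u\le v$ in $\Om$ in each of the following cases.
\begin{enumerate}
\item $X_0=0$, the fields $X_1,\dots,X_m$ satisfy H\"ormander's condition, one of $u,v$ is continuous, and $\limsup_{x\to\partial\Om}(u-v)\le0$.
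\item $\Om=\Om'\times(0,T)$, $X_0=\partial_t$, $X_it=0$ for $i\ge1$, $u,v\in C(\overline\Om)$, and $u\le v$ on the parabolic boundary.
\end{enumerate}
\end{thm}

The closest recent works concern comparison principles in non-divergence form. Manfredi and Mukherjee \cite{MM} prove comparison in Carnot groups under a non-degeneracy hypothesis. They list uniqueness of viscosity solutions of the orthotropic equation as open in general, even in these groups. Theorem \ref{comp} settles it for all H\"ormander fields. The preprint \cite{Me} states a comparison principle for a class of equations built on H\"ormander fields, with a proof modelled on an earlier version of \cite{MM}. We use neither result. Parts (1) and (2) of Theorem \ref{main} need no rank condition, and no regularity theory for the gradient enters the proof.

Let us describe the obstacle. The Euclidean inf-convolution moves a test function from a point $x$ to a nearby point $y$. This changes its horizontal gradient by about $|x-y|^2/\eps$, and in a quasilinear equation the change is multiplied by a Hessian of size $1/\eps$. In a group one avoids the error by using translations that commute with the vector fields \cite{Wa}. General vector fields have no such symmetries.

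Our starting point is the lifting argument of \cite[Section 3]{CGPV}, which in turn comes from Rothschild and Stein \cite{RS}. There one adds variables to make the fields linearly independent, extends the functions trivially, and proves the desired implication in the larger space. We add variables in order to create symmetries. The new variable is the $k$-jet of a chart, and the fields are lifted by the classical prolongation. A translation read in the chart then commutes with the fields up to order $k$, and the argument of \cite{JJ} can be carried out in the lifted space. Since the equation is in divergence form, the new variables can finally be integrated out.

In the singular case we regularize once more, by a horizontal Hopf--Lax flow with cubic cost. The use of a superquadratic cost goes back to \cite{JLM,JJ}. The propagation of Laplacian bounds along a Hopf--Lax flow is an idea from metric geometry; see \cite{MS}. The number $3/2$ comes from a Bochner formula.

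\begin{rem}
We do not settle the range $1<p\le3/2$ of the singular $p$-Laplacian for $C^\infty$ fields. There is a real obstruction in that range. In the Appendix we show that, for $k\ge2$ and $1<p<1+1/k$, Theorem \ref{main} is false for vector fields of class $C^k$.
\end{rem}

\begin{rem}
For the homogeneous $p$-Laplace equation with $p>3/2$, test functions with vanishing horizontal gradient are never needed, since for $p>2$ they impose no condition. This gives a theorem of Rad\'o type (cf.\ \cite{JL}): if $u$ and $Xu$ are continuous and $u$ is $p$-harmonic in $\{Xu\ne0\}$, then $u$ is $p$-harmonic in $\Om$. Indeed $X\varphi=Xu$ at every contact point, so Theorem \ref{main}(2) shows that $u$ is a viscosity solution. Moreover, under H\"ormander's condition, Theorem \ref{comp} applied to $\min\{v,j\}$ shows that viscosity supersolutions $v$, bounded or not, are $p$-superharmonic.
\end{rem}

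The paper is organized as follows. Section 2 contains the definitions and two standard lemmas. In Section 3 we construct the lifting. In Section 4 we approximate a viscosity supersolution by Lipschitz almost supersolutions in the lifted space. In Section 5 we prove Theorems \ref{main} and \ref{comp}. The Appendix contains the counterexample.

\section{Preliminaries}

We say that $\varphi$ \emph{touches $v$ from below} at $x$ if $\varphi\le v$ near $x$, with equality at $x$. A function $w$ is \emph{$\Lambda$-semiconcave} if $w-\Lambda|\cdot|^2/2$ is concave. H\"ormander's condition means that $X_1,\dots,X_m$ and their iterated brackets span $\R^n$ at each point.

\subsection{Weak and Viscosity Solutions}
For smooth $\varphi$ we have
\[
\mathcal L\varphi=X_0\varphi-\sum_{i,j=1}^m\partial_j\A_i(X\varphi)X_iX_j\varphi-b\cdot\A(X\varphi).
\]
By \eqref{mono}, $D\A$ is nonnegative as a quadratic form. Note that \eqref{growth} and \eqref{mono} also hold in setting (S).

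\begin{deff}
A lower semicontinuous function $v$ is a \emph{viscosity supersolution} of \eqref{eq} if $\mathcal L\varphi(x)\ge f(x)$ whenever a smooth $\varphi$ touches $v$ from below at $x$. In setting \textup{(S)} this is required only if $X\varphi(x)\neq0$.

A locally bounded function $v$ is a \emph{weak supersolution} if $Xv\in L^p_{loc}$ in the sense of distributions and
\[
\int_\Om\big(-v\diver(\phi X_0)+\A(Xv)\cdot X\phi\big)\,dx\ge\int_\Om f\phi\,dx\qquad\text{for all }0\le\phi\in C_c^\infty(\Om).
\]
\end{deff}

A function $u$ is a subsolution if $-u$ is a supersolution for the data $-\A(-\xi)$ and $-f$, which satisfy the same assumptions. A solution is both a subsolution and a supersolution. All these notions are local.

\subsection{Semiconcave Functions}
By Alexandrov's theorem, a semiconcave function has a second order Taylor expansion at almost every point. The \emph{pointwise value} of a second order expression is the one computed from this expansion.

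\begin{lem}\label{semi}
Let $w$ be $\Lambda$-Lipschitz and $\Lambda$-semiconcave in a bounded convex open set $\U'$, and let $\U\Subset\U'$. Then $\int_\U|D^2w|\le C\Lambda$. If $Y_1,\dots,Y_m$ are smooth vector fields and $\B\in C^1(\R^m,\R^m)$ is monotone, then in $\U$ the distribution $-\sum_iY_i(\B_i(Yw))$ is bounded below by its pointwise value.
\end{lem}

\begin{proof}
The measure $\Lambda\,\mathrm{Id}-D^2w$ is nonnegative. Its trace has mass at most $C\Lambda$ in $\U$, by one integration by parts. This proves the first claim.

For the second we argue as in \cite{JJ}. The mollifications $w_\tau$ have bounded gradients and satisfy $D^2w_\tau\le\Lambda\,\mathrm{Id}$. Their first and second derivatives converge to those of $w$ at each point of twice differentiability. Since $D\B\ge0$, the functions $-\sum_iY_i(\B_i(Yw_\tau))$ are uniformly bounded below. They converge to the distribution in question, and almost everywhere to its pointwise value. Fatou's lemma concludes the proof.
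\end{proof}

\subsection{An Energy Inequality}
We use Friedrichs' lemma \cite{Fr}. If $\phi_\tau$ denotes mollification by an even kernel and $1\le s<\infty$, the operators $\phi\mapsto X_i(\phi_\tau)-(X_i\phi)_\tau$ are locally uniformly bounded on $L^s$ and tend to zero strongly. In particular, the chain rule holds for functions with $X\phi\in L^p_{loc}$.

\begin{lem}\label{energy}
Let $U\in L^\infty_{loc}(\Om)$, $XU\in L^p_{loc}$, $a\in L^{p'}_{loc}$ and $\sigma\ge0$. Assume that $X_0U-\diver_Xa\le-\sigma$ in the sense of distributions, and that $U\le0$ outside a compact subset of $\Om$. Then
\[
\int_{\{U>0\}}a\cdot XU+\sigma\int_\Om U_+\le\frac12\int_\Om U_+^2\diver X_0 .
\]
\end{lem}

\begin{proof}
Let $\Theta$ be smooth and convex, with $\Theta=0$ on $(-\infty,0]$ and $\Theta''\le1$. Test the inequality with $\phi^\tau=(\Theta'(U_\tau))_\tau\geq0$. By Friedrichs' lemma, $X\phi^\tau\to\Theta''(U)XU$ in $L^p$, and
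\[
\langle X_0U,\phi^\tau\rangle=\int X_0(\Theta(U_\tau))+o(1)=-\int\Theta(U)\diver X_0+o(1).
\]
Let $\tau\to0$, and then let $\Theta''$ increase to the indicator function of $(0,\infty)$.
\end{proof}

\section{Viscosity Solutions and Lifted Vector Fields}

\subsection{The Lifting}
Fix $x_0\in\Om$ and write $B_s=B_s(x_0)$. Fix $0<r\le1/8$ with $\overline{B_{2r}}\subset\Om$. Given an integer $k\ge1$, let $\mathcal P$ be the space of polynomial maps $g:\R^n\to\R^n$ of degree at most $k$ with $g(0)=0$, endowed with a Euclidean norm. Let $G\subset\mathcal P$ be an open ball centered at $0$, so small that $|Dg(c)|<1/2$ for $g\in\overline G$ and $|c|\le1$. We set
\[
\U'=B_{r/2}\times G,\qquad\U=B_{r/4}\times\tfrac12G,\qquad \pi_c(z)=x+c+g(c)\quad\text{for }z=(x,g).
\]
Functions of $x$ are regarded as functions of $z$ that do not depend on $g$.

For $z\in\overline{\U'}$ and $y\in\overline{B_r}$, the contraction principle gives a unique $c=c(z,y)$ with $|c|\le1$ and $\pi_c(z)=y$. It depends smoothly on $(z,y)$, and
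\begin{equation}\label{cxy}
\tfrac12|x-y|\le|c(z,y)|\le2|x-y|.
\end{equation}

For $0\le i\le m$, let $V_i(z)\in\mathcal P$ be the Taylor polynomial of degree $k$ at $c=0$ of the map $c\mapsto X_i(\pi_c(z))-X_i(x)$. The \emph{lifted vector fields} are
\[
Y_i(z)=(X_i(x),V_i(z))\in\R^n\times\mathcal P.
\]
For small $c$, let $R_i(z,c)=X_i(\pi_c(z))-X_i(x)-V_i(z)(c)$ be the Taylor remainder, and set $Z_i^c=Y_i+(R_i(\cdot,c),0)$. The map $\pi_c$ is affine, with differential $(\dot x,\dot g)\mapsto\dot x+\dot g(c)$. Therefore
\begin{equation}\label{related}
d\pi_c(Z^c_i)=X_i\circ\pi_c,\qquad\|Z_i^c-Y_i\|_{C^1(\U')}\le C|c|^{k+1}.
\end{equation}
Thus all the projections $\pi_c$ send the same fields $Y_i$ to $X_i$, up to an error of order $k+1$.

Let $\kappa_i=\diver_gV_i$, so that $\diver Y_i=b_i+\kappa_i$. We write $Y=(Y_1,\dots,Y_m)$ and define
\[
\D a=\sum_{i=1}^m(Y_ia_i+b_ia_i),\qquad\text{that is,}\qquad\langle-\D a,\psi\rangle=\int a\cdot(Y\psi+\kappa\psi)\,dz .
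\]
If $\psi$ is Lipschitz with compact support in $\U$, put $\widehat\psi(x)=\int\psi(x,g)\,dg$. Since $\int\diver_g(\psi V_i)\,dg=0$, for $0\le i\le m$ we have
\begin{equation}\label{fiber}
\int(Y_i\psi+\kappa_i\psi)\,dg=X_i\widehat\psi,\qquad\int\diver(\psi Y_i)\,dg=\diver(\widehat\psi X_i).
\end{equation}

\subsection{Lifting of Viscosity Supersolutions}
\begin{lem}\label{lift}
Let $v$ be a viscosity supersolution, fix a small $c$ and write $Z_i=Z_i^c$. Let a smooth $\varphi$ touch $v\circ\pi_c$ from below at $z\in\U'$, and set $y=\pi_c(z)$. In setting \textup{(S)} assume that $Z\varphi(z)\ne0$. Then, at $z$,
\begin{equation}\label{lifted}
Z_0\varphi-\sum_{i,j=1}^m\partial_j\A_i(Z\varphi)Z_iZ_j\varphi-b(y)\cdot\A(Z\varphi)\ge f(y).
\end{equation}
\end{lem}

\begin{proof}
Use $(y',g')=(\pi_c(z'),g')$ as coordinates, so that $z=(y,g)$. The function $\varphi(y,\cdot)$ has a local maximum at $g$. We may assume that this maximum is nondegenerate, by subtracting $\eta|g'-g|^2$ from $\varphi$ and letting $\eta\to0$ at the end.

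By the implicit function theorem, the maximum $\psi(y')$ of $\varphi(y',\cdot)$ over a small neighborhood of $g$ is smooth near $y$. Near $z$ we have $\varphi\le\psi\circ\pi_c\le v\circ\pi_c$, with equality at $z$. Hence $\psi$ touches $v$ from below at $y$. By \eqref{related}, $X_i\psi(y)=Z_i\varphi(z)$, and the matrix $X_iX_j\psi(y)-Z_iZ_j\varphi(z)$ is symmetric and nonnegative. Since $D\A\ge0$, the inequality $\mathcal L\psi(y)\ge f(y)$ implies \eqref{lifted}.
\end{proof}

\section{Approximation in the Lifted Space}

Let $v$ be a locally bounded viscosity supersolution, and let
\[
v_\eps(x)=\min_{y\in\overline{B_r}}\Big\{v(y)+\frac{|x-y|^2}{\eps}\Big\}.
\]
By lower semicontinuity, $v_\eps$ increases pointwise to $v$ in $B_r$ as $\eps\to0$. From now on, constants may depend on $k$ and $\sup_{\overline{B_r}}|v|$, but not on $\eps$.

\begin{prop}\label{approx}
Assume \textup{(R)} or \textup{(S)}, and let $N\ge1$. If $k$ is large enough, then for all small $\eps>0$ there are a Lipschitz function $w_\eps$ on $\U$, a field $a_\eps\in L^\infty(\U,\R^m)$, a function $e_\eps\ge0$ and numbers $\omega_\eps\to0$ such that
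\begin{gather}
v_{4\eps}(x)-\eps\le w_\eps(x,g)\le v_{\eps/4}(x),\label{sandwich}\\
|a_\eps-\A(Yw_\eps)|\le\eps,\qquad\|e_\eps\|_{L^1(\U)}\le\eps^N,\label{errors}\\
Y_0w_\eps-\D a_\eps\ge f-\omega_\eps(1+|a_\eps|)-e_\eps\quad\text{in the sense of distributions.}\label{almost}
\end{gather}
\end{prop}

In both settings we start from the function
\[
w(z)=\min_{y\in\overline{B_r}}\Big\{v(y)+\frac{|c(z,y)|^2}{\eps}\Big\},\qquad z\in\U'.
\]
It is $C/\eps$-Lipschitz and $C/\eps$-semiconcave, since so are all the functions in the minimum. By \eqref{cxy} we have $v_{4\eps}\le w\le v_{\eps/4}$. If $y$ realizes the minimum and $c=c(z,y)$, then $|c|+|x-y|\le C\sqrt\eps$. For small $\eps$ this gives $y\in B_r$, and so
\[
w\le v\circ\pi_c+|c|^2/\eps\quad\text{near }z,\text{ with equality at }z.
\]
Consequently Lemma \ref{lift} applies, with this $c$, to any smooth $\varphi$ touching $w$ from below at $z$. Since $|D\varphi(z)|\le C/\eps$, we deduce from \eqref{related} that, at $z$,
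\begin{equation}\label{mismatch}
|Z_i\varphi-Y_i\varphi|\le C\eps^{\frac{k-1}2},\qquad|Z_iZ_j\varphi-Y_iY_j\varphi|\le C\eps^{\frac{k-1}2}(1+|D^2\varphi|).
\end{equation}

\subsection{The Regular Case}
\begin{proof}[Proof of Proposition \ref{approx} in setting \textup{(R)}]
Let $\varphi$ touch $w$ from below at $z$. By \eqref{holder} and \eqref{mismatch}, replacing $Z$ with $Y$ in \eqref{lifted} produces an error of at most $\eps^{N+2}(1+|D^2\varphi|)$, provided that $k$ is large. Next we replace $y$ with $x$, using the uniform continuity of $f$ and $b$. We obtain, at $z$,
\[
Y_0\varphi-\D\A(Y\varphi)\ge f-\omega_\eps(1+|\A(Y\varphi)|)-\eps^{N+2}(1+|D^2\varphi|),
\]
with $\omega_\eps\to0$.

At a point $z$ where $w$ is twice differentiable, take for $\varphi$ its Taylor polynomial minus $\eta|\cdot-z|^2$, and let $\eta\to0$. Thus $w$ satisfies the same inequality almost everywhere. By Lemma \ref{semi}, the proposition holds with $w_\eps=w$, $a_\eps=\A(Yw)$ and $e_\eps=\eps^{N+2}(1+|D^2w|)$.
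\end{proof}

\subsection{The Singular Case}
Assume (S). Where $Y\varphi\ne0$, we write
\[
\rho=|Y\varphi|,\qquad\nu=\frac{Y\varphi}{\rho},\qquad I\varphi=\sum_{i,j}\nu_i\nu_jY_iY_j\varphi,\qquad L\varphi=\sum_iY_i^2\varphi+(p-2)I\varphi+b\cdot Y\varphi .
\]
Then $\D\A(Y\varphi)=\rho^{p-2}L\varphi$. We define the parameters $\lambda$ and $\delta$ by
\[
\lambda=\eps^{N+3},\qquad\delta^{p-3/2}=\eps^{2N+4}.
\]
Let $\varphi$ touch $w$ from below at a point where $\rho\ge\delta$. If $k$ is large, then $Z\varphi\ne0$ by \eqref{mismatch}, and the directions of $Z\varphi$ and $Y\varphi$ differ by at most $C\eps^{(k-1)/2}/\delta$. Since $\delta$ is a fixed power of $\eps$, we can choose $k$ so large that Lemma \ref{lift} gives
\begin{equation}\label{Lw}
L\varphi\le C\sqrt\eps\,\rho+\delta\eps^{N+2}(1+|D^2\varphi|).
\end{equation}

To cut off the singularity of $\A$ we need $I\varphi$ to be small from above where $\rho$ is small. This is the purpose of the second regularization. Multiply $w$ and the $Y_i$ by a nonnegative cutoff function in $C_c^\infty(\U')$ which equals $1$ near $\overline\U$. They are now defined on all of $\R^n\times\mathcal P$, and $w$ is still bounded, $C/\eps$-Lipschitz and $C/\eps$-semiconcave.

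For $h\in L^3((0,1),\R^m)$, let $\Phi^h_t$ be the flow of $\sum_ih_i(t)Y_i$. For $0\le t\le1$ define
\[
W_t(z)=\inf_h\Big\{w(\Phi_t^h(z))+\int_0^t\frac{|h|^3}{3\lambda^2}\,ds\Big\}.
\]
The infimum is attained, by the direct method. Only controls with $\int|h|\le C\lambda^{2/3}$ need to be considered. Their flows and the inverse flows have uniformly bounded first and second derivatives. Hence $W_t$ is $C/\eps$-Lipschitz and $C/\eps$-semiconcave, and
\begin{equation}\label{Ww}
w-\eps\le w-C\lambda^{2/3}/\eps\le W_1\le w .
\end{equation}
Moreover, optimal trajectories starting in $\U$ remain in the region where the cutoff equals $1$.

\begin{lem}\label{bochner}
Let a smooth $\varphi$ touch $W_1$ from below at $z\in\U$, and suppose that $\rho=|Y\varphi(z)|\ge\delta$. Set $\Gamma=\eps^{-1}+|D^2\varphi(z)|$. Then, at $z$,
\[
I\varphi\le\frac{2\sqrt\rho}{\lambda},\qquad L\varphi\le C\sqrt\eps\,\rho+C\big(\delta\eps^{N+2}+\lambda\sqrt\rho\big)\Gamma .
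\]
\end{lem}

\begin{proof}
Let $H(\rho)=\frac23\lambda\rho^{3/2}$. This is the Legendre transform of the cost, and $H'=\lambda\sqrt\rho$, $H''=H'/(2\rho)$. We transport $\varphi$ along an optimal trajectory by solving
\begin{equation}\label{HJ}
\partial_t\varphi_t=H(|Y\varphi_t|),\qquad\varphi_0=\varphi .
\end{equation}

\emph{Step 1: optimal trajectories are characteristics.} Let $h$ be optimal for $W_1(z)$, and let $\gamma(t)=\Phi_t^h(z)$. By semiconcavity there is a quadratic polynomial $Q\ge w$ with equality at $\gamma(1)$. Then $h$ also minimizes the functional with $Q$ in place of $w$. Put
\[
P(t)=D\big(Q\circ\Phi_1^h\circ(\Phi_t^h)^{-1}\big)(\gamma(t)),\qquad\xi_i(t)=P(t)\cdot Y_i(\gamma(t)).
\]
The first variation in $h$ gives $|h|h=-\lambda^2\xi$. Up to an additive constant, $Q\circ\Phi_1^h$ lies above $W_1$, and hence above $\varphi$, with equality at $z$. Thus $P(0)=D\varphi(z)$.

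It follows that $(\gamma,P)$ is the characteristic of \eqref{HJ} issuing from $z$. The Hamiltonian is conserved, so $|\xi|\equiv\rho$ and $h=-H'(\rho)\xi/\rho$. In particular, the Hamiltonian is smooth near this characteristic.

\emph{Step 2: there are no conjugate points.} Suppose that \eqref{HJ} has a smooth solution near $\gamma$ up to time $t$. Then, near $\gamma(t)$,
\begin{equation}\label{squeeze}
\varphi\circ(\Phi^h_t)^{-1}-\int_0^t\frac{|h|^3}{3\lambda^2}\,ds\le\varphi_t\le W_{1-t},
\end{equation}
with equalities at $\gamma(t)$. The first inequality holds because $H(|\zeta|)+h\cdot\zeta\ge-|h|^3/(3\lambda^2)$ for all $\zeta\in\R^m$. For the second, follow a characteristic back to a point $z'$ near $z$. Along it the solution decreases exactly by the cost, so the claim follows from $\varphi(z')\le W_1(z')$ and dynamic programming. The equalities at $\gamma(t)$ express the optimality of $h$.

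By \eqref{squeeze} and the bounds on $W_{1-t}$,
\begin{equation}\label{Gamma}
|D\varphi_t|+|D^2\varphi_t|\le C\Gamma\quad\text{at }\gamma(t).
\end{equation}
Hence the Riccati equation for the Hessian along $\gamma$ cannot blow up. The method of characteristics therefore gives a smooth solution near $\gamma$ for $0\le t\le1$, and \eqref{squeeze} and \eqref{Gamma} hold on this whole interval.

\emph{Step 3: the Bochner formula.} Let $\rho$, $\nu$ and $I$ now refer to $\varphi_t$. Put $S_{ij}=Y_iY_j\varphi_t$, $T=\nu\cdot Y$ and $D_t=\partial_t-H'T$, so that $D_t$ differentiates along the characteristics. We have $Y\rho=S\nu$ and $I=T\rho$. Set $J=|Y\rho|^2-I^2\ge0$.

Differentiating \eqref{HJ} gives $\partial_tY\varphi_t=H'Y\rho$. Thus $D_t\rho=0$ and $\partial_t\nu=(H'/\rho)(Y\rho-I\nu)$. Since $[D_t,T]=\partial_t\nu\cdot Y+H''I\,T$, we obtain
\begin{equation}\label{DtI}
D_tI=[D_t,T]\rho=H''I^2+\frac{H'}\rho J .
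\end{equation}
Next, $\sum_iY_i^2\rho=\sum_{i,j}\nu_jY_i^2Y_j\varphi_t+(|S|^2-|S\nu|^2)/\rho$. Hence
\[
D_t\sum_iY_i^2\varphi_t=H''(I^2+J)+\frac{H'}\rho\big(|S|^2-|S\nu|^2\big)+H'\sum_{i,j}\nu_j[Y_i^2,Y_j]\varphi_t .
\]
The commutators $[Y_i^2,Y_j]$ have order two, so by \eqref{Gamma} the last term is $O(H'\Gamma)$ along $\gamma$. The same holds for $D_t(b\cdot Y\varphi_t)$, because $D_tY_j\varphi_t=H'\sum_i\nu_i[Y_j,Y_i]\varphi_t$. Using $|S|\ge|S\nu|$ and $H''=H'/(2\rho)$, we conclude that
\[
D_tL\varphi_t\ge\frac{H'}\rho\Big(\frac{p-1}2I^2+\Big(p-\frac32\Big)J\Big)-CH'\Gamma\ge-C\lambda\sqrt\rho\,\Gamma .
\]

By \eqref{squeeze}, $\varphi_1$ touches $W_0=w$ from below at $\gamma(1)$, where $|Y\varphi_1|=\rho\ge\delta$. Integrating along $\gamma$ and using \eqref{Lw} and \eqref{Gamma}, we obtain the bound on $L\varphi(z)$. Finally, \eqref{DtI} gives $D_tI\ge H''I^2$, where $H''$ is constant along $\gamma$. Since $I$ remains finite on $[0,1]$, its initial value is at most $1/H''=2\sqrt\rho/\lambda$.
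\end{proof}

\begin{proof}[Proof of Proposition \ref{approx} in setting \textup{(S)}]
Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. The map $\B(\xi)=\chi(|\xi|/\delta)\A(\xi)$ is smooth and monotone, and $|\B-\A|\le(2\delta)^{p-1}\le\eps$. Take $w_\eps=W_1$ and $a_\eps=\B(YW_1)$. Then \eqref{sandwich} follows from \eqref{Ww}.

Consider a point where $W_1$ is twice differentiable, and let $\rho=|YW_1|\le C/\eps$. If $\rho\le\delta$, the pointwise value of $\D a_\eps$ is zero. Otherwise we apply Lemma \ref{bochner} to perturbed Taylor polynomials, as in the regular case. With $\Gamma=\eps^{-1}+|D^2W_1|$, the pointwise value satisfies
\begin{align*}
\D a_\eps&=\chi\,\rho^{p-2}LW_1+\delta^{-1}\chi'\rho^{p-1}IW_1\\
&\le C\sqrt\eps\,|a_\eps|+C\big(\eps^{N+2}+\lambda\rho^{p-3/2}\big)\Gamma+C\delta^{p-3/2}/\lambda\\
&\le C\sqrt\eps\,|a_\eps|+C\eps^{N+2}\Gamma .
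\end{align*}
Here we used $\rho^{p-2}\le\delta^{-1}$, and the fact that $\chi'=0$ for $\rho\ge2\delta$. Lemma \ref{semi} now gives \eqref{errors} and \eqref{almost} with $e_\eps=C\eps^{N+2}\Gamma$.
\end{proof}

\section{Equivalence and Comparison}

\subsection{Viscosity Supersolutions are Weak Supersolutions}
We keep the notation of Proposition \ref{approx}, and set $M=1+\sup_{\overline{B_r}}|v|$. The distribution $\mu_\eps=Y_0w_\eps-\D a_\eps$ is a Radon measure by \eqref{almost}. By approximation, it can be tested with compactly supported Lipschitz functions.

\begin{lem}\label{cacc}
Let $\zeta\in C_c^\infty(\U)$ with $0\le\zeta\le1$, and let $|\ell|\le M$. Then
\[
\int_{\{w_\eps<\ell\}}\zeta^p|Yw_\eps|^p\le C(1+\|D\zeta\|_\infty)^p\,\big|\{w_\eps<\ell,\ \zeta>0\}\big|+C\eps^N .
\]
\end{lem}

\begin{proof}
Test \eqref{almost} with $\psi=\zeta^p(\ell-w_\eps)_+$. The drift term equals $\frac12\int(\ell-w_\eps)_+^2\diver(\zeta^pY_0)$. Hence
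\[
\int_{\{w_\eps<\ell\}}\zeta^pa_\eps\cdot Yw_\eps\le C(1+\|D\zeta\|_\infty)\int_{\{w_\eps<\ell\}}\zeta^{p-1}(1+|a_\eps|)+C\eps^N .
\]
The claim follows from \eqref{growth}, \eqref{errors} and Young's inequality.
\end{proof}

\begin{proof}[Proof of (1) in Theorem \ref{main}]
Take $N=1$ and a sequence $\eps_j\to0$. We index the objects of Proposition \ref{approx} by $j$, and write $\xi_j=Yw_j$. By \eqref{sandwich}, $w_j\to v$ pointwise and boundedly. By Lemma \ref{cacc} with $\ell=M$, the sequence $\xi_j$ is bounded in $L^p_{loc}(\U)$. Thus $a_j$ is bounded in $L^{p'}_{loc}(\U)$, and $\langle\mu_j,\zeta\rangle$ is bounded for each $\zeta\in C_c^\infty(\U)$. The right-hand side of \eqref{almost} is bounded in $L^1_{loc}$, so the measures $\mu_j$ have locally bounded total variation, uniformly in $j$.

We show that $\xi_j$ converges in measure, by the truncation argument of Boccardo and Murat \cite{BM}. Let $T_\tau(s)=\max\{-\tau,\min\{s,\tau\}\}$, and test $\mu_j-\mu_l$ with $\zeta T_\tau(w_j-w_l)$, where $\zeta\geq0$. The pairing is $O(\tau)$. After integration by parts the drift term is also $O(\tau)$, and so are the terms in which $T_\tau$ is not differentiated. Using \eqref{errors}, we obtain
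\[
\int_{\{|w_j-w_l|<\tau\}}\zeta\,(\A(\xi_j)-\A(\xi_l))\cdot(\xi_j-\xi_l)\le C(\tau+\eps_j+\eps_l).
\]
Given $R,\sigma>0$, by \eqref{mono} there is $\vartheta>0$ such that $(\A(\xi)-\A(\eta))\cdot(\xi-\eta)\ge\vartheta$ whenever $|\xi|,|\eta|\le R$ and $|\xi-\eta|\ge\sigma$. Therefore
\[
\limsup_{j,l\to\infty}\big|\{\zeta=1,\ |\xi_j-\xi_l|\ge\sigma\}\big|\le CR^{-p}+C\tau/\vartheta .
\]
Let $\tau\to0$ and then $R\to\infty$. We find that $\xi_j$ converges locally in measure to some $\xi\in L^p_{loc}(\U,\R^m)$. By Vitali's theorem, $\xi_j\to\xi$ and $a_j\to\A(\xi)$ in $L^1_{loc}$.

It remains to remove the variable $g$. For $\psi\in C_c^\infty(\U)$ and $1\le i\le m$, \eqref{fiber} gives
\[
\int\xi^i\psi\,dz=-\int v\diver(\psi Y_i)\,dz=-\int v\diver(\widehat\psi X_i)\,dx,
\]
where $\xi^i$ is the $i$-th component of $\xi$. The last integral depends only on $\widehat\psi$. Hence $\xi$ is independent of $g$, and $Xv=\xi\in L^p_{loc}(B_{r/4})$. Passing to the limit in \eqref{almost} and using \eqref{fiber} again, for $\psi\ge0$ we get
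\[
\int\big(-v\diver(\widehat\psi X_0)+\A(Xv)\cdot X\widehat\psi\big)\,dx\ge\int f\widehat\psi\,dx .
\]
Every nonnegative function in $C_c^\infty(B_{r/4})$ is of the form $\widehat\psi$ with $\psi\geq0$. Since $x_0$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Pointwise Values}
Under H\"ormander's condition we use the Sobolev inequality of \cite{CDG}. If $r$ is small, there are $\theta>0$ and $C$ such that
\begin{equation}\label{sob}
\|\phi\|_{L^{1+\theta}}\le C\|X\phi\|_{L^1}
\end{equation}
for every Lipschitz function $\phi$ with compact support in $B_r$. The lifted fields need not satisfy such an inequality. We therefore run De Giorgi's iteration on fiber integrals, and decrease $\eps$ at each step.

\begin{proof}[Proof of (3) in Theorem \ref{main}]
Lower semicontinuity gives $v\le v_*$. Suppose that $v(x_0)<v_*(x_0)$. Then there are $\ell_\infty>v(x_0)$, $\sigma>0$ and $s<r/8$ such that $v\ge\ell_\infty+2\sigma$ almost everywhere in $B_{2s}$. Let $A=2^{(p+1)(1+\theta)}$. Fix $N>n/2$ with $16^{N\theta}\ge A$, and apply Proposition \ref{approx} with this $N$. For a small $\eps_0\le\sigma/4$ and $j\geq0$ set
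\[
\ell_j=\ell_\infty+2^{-j}\sigma,\qquad s_j=(1+2^{-j})s,\qquad\eps_j=16^{-j}\eps_0,\qquad m_j=\big|B_{s_j}\cap\{v_{4\eps_j}<\ell_j\}\big| .
\]
Since $v_\eps\to v$ pointwise, $m_0\to0$ as $\eps_0\to0$.

Let $\ell=\ell_j-2^{-j-2}\sigma$ and $\zeta(x,g)=\zeta_j(x)\zeta'(g)$. Here $\zeta'\not\equiv0$ is a fixed cutoff function, and $\zeta_j\in C_c^\infty(B_{s_j})$ is a cutoff function equal to $1$ on $B_{s_{j+1}}$, with $|D\zeta_j|\le C2^j$. Put $\psi=\zeta^p(\ell-w_{\eps_j})_+$.

By the first inequality in \eqref{sandwich}, $w_{\eps_j}<\ell$ implies $v_{4\eps_j}<\ell_j$. Hence \eqref{fiber}, Lemma \ref{cacc} and the bound $|Yw_{\eps_j}|\le1+|Yw_{\eps_j}|^p$ give
\[
\|X\widehat\psi\|_{L^1}\le C\int\big(|Y\psi|+\psi\big)\,dz\le C2^{jp}(m_j+\eps_j^N).
\]
By the second inequality in \eqref{sandwich}, and since $\eps_j/4=4\eps_{j+1}$, we have $\widehat\psi\ge2^{-j}/C$ on the set measured by $m_{j+1}$. Thus \eqref{sob} yields
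\[
m_{j+1}\le CA^j(m_j+\eps_j^N)^{1+\theta},
\]
with $C$ independent of $j$ and $\eps_0$.

Choose $\eta>0$ with $C(2\eta)^{1+\theta}\le16^{-N}\eta$, and then $\eps_0$ so small that $m_0\le\eta$ and $\eps_0^N\le\eta$. By induction, $m_j\le\eta16^{-Nj}$ for all $j$. On the other hand,
\[
v_{4\eps_j}(x)\le v(x_0)+\frac{|x-x_0|^2}{4\eps_j}<\ell_\infty
\]
on a ball of radius comparable to $\sqrt{\eps_j}$. So $m_j\ge\eps_j^{n/2}/C$, which contradicts $N>n/2$.
\end{proof}

\subsection{Weak Supersolutions are Viscosity Supersolutions}
\begin{proof}[Proof of (2) in Theorem \ref{main}]
The function $v=v_*$ is lower semicontinuous. Suppose that an admissible $\varphi$ touches $v$ from below at $x_0$, and that $\mathcal L\varphi(x_0)<f(x_0)$. After subtracting $|x-x_0|^4$ from $\varphi$, we find $\sigma>0$ and a ball $B$ centered at $x_0$ in which
\[
v\ge\varphi+|x-x_0|^4,\qquad\mathcal L\varphi\le f-\sigma .
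\]
For small $\tau>0$, apply Lemma \ref{energy} in $B$ with $U=\varphi+\tau-v\le\tau$ and $a=\A(X\varphi)-\A(Xv)$. Since $a\cdot XU\ge0$, we get $\sigma\int U_+\le C\tau\int U_+$. If $C\tau<\sigma$, then $v\ge\varphi+\tau$ almost everywhere in $B$. This contradicts $v_*(x_0)=\varphi(x_0)$.
\end{proof}

\subsection{The Comparison Principle}
\begin{proof}[Proof of Theorem \ref{comp}]
By Theorem \ref{main}(1), $u$ is a weak subsolution and $v$ is a weak supersolution. Let $a=\A(Xu)-\A(Xv)$ and $\tau>0$.

In case (1), apply Lemma \ref{energy} with $U=u-v-\tau$ and $\sigma=0$. By \eqref{mono}, $XU_+=0$. Then all brackets of the $X_i$ annihilate $U_+$ in the sense of distributions. Thus $U_+$ is locally constant, and it vanishes because it has compact support. Letting $\tau\to0$, we get $u\le v$ almost everywhere. If $u$ is continuous, Theorem \ref{main}(3) gives $u\le v_*=v$ everywhere. The case of continuous $v$ is symmetric.

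In case (2), apply Lemma \ref{energy} with $U=u-v-\tau/(T-t)$ and $\sigma=\tau/T^2$. Since $\diver X_0=0$ and $a\cdot XU\ge0$, we get $U_+=0$. Let $\tau\to0$ and use continuity.
\end{proof}

\section{Appendix}

The following example is in the spirit of Whitney's function that is not constant on a connected set of critical points \cite{Wh}.

\begin{prop}
Let $k\ge2$ and $1<p<1+1/k$. There are two linearly independent vector fields of class $C^k$ in an open subset of $\R^3$ for which $u(x)=x_3$ is a viscosity solution of $\diver_X(|Xu|^{p-2}Xu)=0$, with test functions as in \textup{(S)}, but not a weak supersolution.
\end{prop}

\begin{proof}
Let $\sigma=1/(p-1)>k$. For $1/4<r<1/2$ define $\theta\in(0,1)$ by $r^\theta=1/(4r)$. Choose $r$ so close to $1/2$ that $\theta\sigma>k$.

Let $S_1,\dots,S_4$ be the homotheties of ratio $r$ centered at the vertices of $Q=[0,1]^2$. Let $K$ be the Cantor set they generate, and $\mathfrak m$ its self-similar probability measure. We write $S_I$ for a composition of $|I|$ of these maps. Take a smooth $\varrho_0\ge0$ with integral one and compact support in $\operatorname{int}Q\setminus\bigcup_iS_i(Q)$, and set
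\[
\varrho_j=(4r^2)^{-j}\sum_{|I|=j}\varrho_0\circ S_I^{-1}.
\]
Then $\varrho_j\to\mathfrak m$ weakly. The function $\varrho_1-\varrho_0$ has mean zero and compact support in the connected open set $\operatorname{int}Q\setminus K$. Hence it is the divergence of a smooth field $F_0$ with compact support in that set. Define
\[
F=\sum_{j\ge0}F_j,\qquad F_j=(4r)^{-j}\sum_{|I|=j}F_0\circ S_I^{-1}.
\]
We have $\diver F_j=\varrho_{j+1}-\varrho_j$, so $\diver F=\mathfrak m-\varrho_0$.

The terms of $F_j$ have disjoint supports, on which $d=\operatorname{dist}(\cdot,K)$ is comparable to $r^j$. Therefore $F$ is continuous, vanishes on $K$, and is smooth off $K$, where $|D^lF|\le C_l\,d^{\theta-l}$. The field $E=|F|^{\sigma-1}F$ then satisfies $|D^lE|\le Cd^{\theta\sigma-l}$ off $K$ for $l\le k$. Thus $E\in C^k(\R^2,\R^2)$.

On $\Om=(\R^2\setminus\supp\varrho_0)\times\R$ consider
\[
X_1=\partial_1+E_1\partial_3,\qquad X_2=\partial_2+E_2\partial_3 .
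\]
For $u=x_3$ we have $Xu=E$ and $|Xu|^{p-2}Xu=F$. Hence
\[
\diver_X(|Xu|^{p-2}Xu)=\mathfrak m\otimes dx_3\quad\text{in }\Om,
\]
and $u$ is not a weak supersolution. Suppose now that $\varphi$ touches $u$ from above or from below at a point where $X\varphi\ne0$. Then $E\ne0$ there, so the point lies outside $K\times\R$. Near it $u$ is a classical solution, and the viscosity inequality follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{B1} T. Bieske, \emph{Equivalence of weak and viscosity solutions to the $p$-Laplace equation in the Heisenberg group}, Ann. Acad. Sci. Fenn. Math. 31 (2006), 363--379.
\bibitem{B2} T. Bieske, \emph{A sub-Riemannian maximum principle and its application to the $p$-Laplacian in Carnot groups}, Ann. Acad. Sci. Fenn. Math. 37 (2012), 119--134.
\bibitem{BM} L. Boccardo, F. Murat, \emph{Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations}, Nonlinear Anal. 19 (1992), 581--597.
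\bibitem{CDG} L. Capogna, D. Danielli, N. Garofalo, \emph{The geometric Sobolev embedding for vector fields and the isoperimetric inequality}, Comm. Anal. Geom. 2 (1994), 203--215.
\bibitem{CGPV} L. Capogna, G. Giovannardi, A. Pinamonti, S. Verzellesi, \emph{The asymptotic $p$-Poisson equation as $p\to\infty$ in Carnot-Carath\'eodory spaces}, Math. Ann. 390 (2024), 2113--2153; arXiv:2302.03532.
\bibitem{Fr} K. O. Friedrichs, \emph{The identity of weak and strong extensions of differential operators}, Trans. Amer. Math. Soc. 55 (1944), 132--151.
\bibitem{Is} H. Ishii, \emph{On the equivalence of two notions of weak solutions, viscosity solutions and distribution solutions}, Funkcial. Ekvac. 38 (1995), 101--120.
\bibitem{JJ} V. Julin, P. Juutinen, \emph{A new proof for the equivalence of weak and viscosity solutions for the $p$-Laplace equation}, Comm. Partial Differential Equations 37 (2012), 934--946.
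\bibitem{JL} P. Juutinen, P. Lindqvist, \emph{A theorem of Rad\'o's type for the solutions of a quasi-linear equation}, Math. Res. Lett. 11 (2004), 31--34.
\bibitem{JLM} P. Juutinen, P. Lindqvist, J. J. Manfredi, \emph{On the equivalence of viscosity solutions and weak solutions for a quasi-linear equation}, SIAM J. Math. Anal. 33 (2001), 699--717.
\bibitem{MM} J. J. Manfredi, S. Mukherjee, \emph{Comparison principles for degenerate sub-elliptic equations in non-divergence form}, arXiv:2409.15144, version of October 2026.
\bibitem{MO} M. Medina, P. Ochoa, \emph{On viscosity and weak solutions for non-homogeneous $p$-Laplace equations}, Adv. Nonlinear Anal. 8 (2019), 468--481.
\bibitem{Me} G. N. Memana, \emph{Comparison theorems for weak solutions of nonlinear maximally sub-elliptic PDEs}, arXiv:2604.12291.
\bibitem{MS} A. Mondino, D. Semola, \emph{Weak Laplacian bounds and minimal boundaries in non-smooth spaces with Ricci curvature lower bounds}, arXiv:2107.12344.
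\bibitem{MT} D. Mukherjee, V. Tewary, \emph{Equivalence of weak and viscosity solutions for nonlocal $p$-Laplace type equations on the Heisenberg group}, arXiv:2607.03122.
\bibitem{RS} L. P. Rothschild, E. M. Stein, \emph{Hypoelliptic differential operators and nilpotent groups}, Acta Math. 137 (1976), 247--320.
\bibitem{Wa} C. Wang, \emph{The Aronsson equation for absolute minimizers of $L^\infty$-functionals associated with vector fields satisfying H\"ormander's condition}, Trans. Amer. Math. Soc. 359 (2007), 91--113.
\bibitem{Wh} H. Whitney, \emph{A function not constant on a connected set of critical points}, Duke Math. J. 1 (1935), 514--517.
\end{thebibliography}

\end{document}
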